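# The GDoF region of the MIMO interference channel with partial CSIT: arbitrary antennas, strengths and CSIT levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the generalized degrees of freedom (GDoF) region of the two-user MIMO interference channel for arbitrary antenna numbers, link strengths and levels of channel knowledge at the transmitters (CSIT). We also approximate its capacity region to within O(log log P) bits. The converse rests on a lemma that extracts a Han–Kobayashi common message from an arbitrary codebook. The same lemma gives the GDoF region of the three-user MIMO interference channel under finite precision CSIT, again for arbitrary antennas and strengths.

## 1. Previous results and what is new

Gholami Davoodi and Jafar [1] found the *sum* GDoF of the *symmetric* two-user MIMO interference channel with partial CSIT. They asked for the GDoF region and for extensions to more users. The strongest other results known to me are the following.

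- **Perfect CSIT.** Karmakar and Varanasi [5] found the two-user GDoF region.
- **Equal link strengths.** The DoF region without CSIT was found in [6]. Achievable DoF with partial CSIT were given in [7, 8]. According to [1], the manuscript [9] settles the DoF region with partial CSIT. I have not seen [9], and I claim no novelty for the DoF region.
- **Unequal strengths with partial CSIT.** The sum-set inequalities of [3] were applied there to one asymmetric numerical instance.
- **More users, finite precision CSIT.** The sum GDoF of the fully symmetric channel is known [4]. Regions are known in weak-interference regimes where treating interference as noise is optimal [13].

This paper proves two results.

1. **Theorem 1** gives the whole two-user region with no symmetry assumption and no restriction on the parameters. It includes an O(log log P) capacity approximation and contains the main theorem of [1].
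2. **Theorem 2** gives the whole three-user region under finite precision CSIT, for arbitrary antennas and all nine link strengths.

The main new tool is Lemma 1. Its collision estimate comes from the aligned image sets method [2]. Its optimization over scales is a multi-letter analogue of the dimension profiles of Falconer and Howroyd [12].

The coding schemes use known ideas: rate splitting [10], non-unique decoding [11], full-power common layers [8], alternation between power levels [7], and multi-way message splitting [14]. All proofs are self-contained.

## 2. Model and results

### 2.1 Model

We use the real-valued model of [1], without its symmetry. Put $\rho=\sqrt P$. Logarithms are to base 2. Transmitter $j$ has $M_j$ antennas, receiver $i$ has $N_i$ antennas, and

$$Y_i(t)=\sum_jH_{ij}(t)X_j(t)+Z_i(t),\qquad H_{ij}=\rho^{\alpha_{ij}}G_{ij},\qquad G_{ij}=\hat G_{ij}+\rho^{-\beta_{ij}}\tilde G_{ij}.$$

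Here $\alpha_{ij},\beta_{ij}\ge0$, and the noise is i.i.d. standard Gaussian. The entries of all the $\hat G_{ij}(t)$ and $\tilde G_{ij}(t)$ satisfy the bounded density assumption of [1]:

> **(BD)** Each variable has modulus at most $\Delta$, where $\Delta\ge1$. Any $\nu$ of them, conditioned on finitely many others, have a joint density at most $f^\nu$.

No independence or stationarity of the channel variables is assumed. The lower bounds on determinants imposed in [1] are not needed.

For block length $n$, let $\Theta$ be the collection of all estimates $\hat G_{ij}(t)$. Let $\mathcal G$ be the collection of all estimates and errors. The uniform messages $m_j$, the noises and $\mathcal G$ are mutually independent. The codeword $X_j$ is a function of $(m_j,\Theta)$ and satisfies $\sum_t\mathbb E|X_j(t)|^2\le n$. The receivers know $\mathcal G$.

The capacity region $\mathcal C(P)$ is defined with average error probability. The GDoF region is the set of limits of $R(P)/\log\rho$ with $R(P)\in\mathcal C(P)$.

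**Notation.** The letter $C$ denotes constants independent of $n$, $P$ and the code. The letter $\eta$ denotes $C\log\log P$, with $P$ large. Both may change from line to line. The symbol $\bar{\mathbb E}$ denotes expectation combined with averaging over $t\le n$. For a list $\lambda$ of real numbers, put

$$\operatorname{Top}_N(\lambda)=\max_{|A|\le N}\ \sum_{a\in A}\lambda_a ,$$

where the empty set is allowed. In a list, $x^{\times\nu}$ means $\nu$ copies of $x$.

### 2.2 Two users

Write $j=3-i$ and $\mu_i=\min(M_i,N_j)$. For $0\le x\le\alpha_{ji}$ and $0\le y\le\alpha_{ij}$, define

$$F_i(x,y)=\operatorname{Top}_{N_i}\Big((\alpha_{ii}-\alpha_{ji}+x)^{\times\mu_i},\ \big(\alpha_{ii}-(\alpha_{ji}-\beta_{ji}-x)^+\big)^{\times(M_i-\mu_i)},\ y^{\times M_j}\Big).$$

For $0\le r_i\le\alpha_{ji}$, define

$$\begin{aligned}
a_i&=F_i(r_i,r_j)-N_ir_j,& b_i&=F_i(\alpha_{ji},r_j)-N_ir_j,\\
c_i&=F_i(r_i,\alpha_{ij})-N_ir_j,& e_i&=F_i(\alpha_{ji},\alpha_{ij})-N_ir_j.
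\end{aligned}$$

The parameter $r_i$ is the level at which the private signal of user $i$ reaches the other receiver. Define two vectors in $\mathbb R^7$:

$$\begin{aligned}
\Lambda d&=(d_1,\ d_2,\ d_1+d_2,\ d_1+d_2,\ d_1+d_2,\ 2d_1+d_2,\ d_1+2d_2),\\
J(r_1,r_2)&=(b_1,\ b_2,\ e_1+a_2,\ a_1+e_2,\ c_1+c_2,\ a_1+e_1+c_2,\ a_2+e_2+c_1).
\end{aligned}$$

**Theorem 1.** *Label the users so that $N_1\le N_2$. Put $r^*=(\alpha_{12}-\beta_{12})^+$ if $\min(M_2,N_2)>N_1$, and $r^*=0$ otherwise. Put*

$$J_\tau=(1-\tau)J(0,0)+\tau J(0,r^*).$$

*The GDoF region is the polygon*

$$\mathcal D=\{d\in\mathbb R_+^2:\ \Lambda d\le J_\tau\text{ for some }\tau\in[0,1]\}.$$

*More precisely, for all large $P$:*

1. *If $d\in\mathcal D$, then $\big((d_i\log\rho-C)^+\big)_i\in\mathcal C(P)$.*
2. *If $R\in\mathcal C(P)$, then $\big((R_i-C\log\log P)^+/\log\rho\big)_i\in\mathcal D$.*

In particular, whenever $N_1=N_2$ the region is given by the seven explicit inequalities $\Lambda d\le J(0,0)$.

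**The setting of [1].** Take $M_i=M>N=N_i$, direct strengths 1, cross strengths $\alpha$, and cross CSIT levels $\beta\le\alpha$. With $\hat N=\min(N,M-N)$, we get $b=N$, $e=N\max(1,\alpha)$ and

$$\begin{aligned}
a&=\hat N(1-\alpha+\beta)^++(N-\hat N)(1-\alpha)^+,\\
c&=\hat N\max(1-\alpha+\beta,\alpha)+(N-\hat N)\max(1-\alpha,\alpha).
\end{aligned}$$

The region is

$$0\le d_i\le N,\qquad d_1+d_2\le\min(a+e,2c),\qquad 2d_i+d_j\le a+e+c\quad(i=1,2).$$

Since $\frac23(a+e+c)\ge\min(a+e,2c)$, the sum GDoF is $\min(2N,a+e,2c)$. This is Theorem 1 of [1].

**An asymmetric example.** The instance studied in [3] has $(M_1,M_2,N_1,N_2)=(5,5,2,3)$, $(\alpha_{11},\alpha_{12},\alpha_{21},\alpha_{22})=(1,\frac34,\frac23,1)$ and $(\beta_{12},\beta_{21})=(\frac14,\frac13)$. Here

$$J_\tau=\left(2-\tau,\ 3,\ \tfrac72+\tfrac\tau2,\ \tfrac{13}3-\tau,\ \tfrac72,\ \tfrac{16}3-\tau,\ 6+\tfrac\tau2\right).$$

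Eliminating $\tau$ gives the region

$$d_1\le2,\quad d_2\le3,\quad d_1+d_2\le\tfrac72,\quad 2d_1+d_2\le\tfrac{16}3,\quad 3d_1+5d_2\le\tfrac{49}3.$$

The first four coordinates alone give $d_1\le2$, $d_2\le3$, $3d_1+2d_2\le9$ and $d_1+d_2\le34/9$. Quoting from memory, this is the region stated in [3]. By Theorem 1 it is a valid outer bound, but it is not tight for these strengths. It is exact if $\alpha_{12}=\alpha_{21}=1$ and the differences $\alpha_{ij}-\beta_{ij}$ are kept unchanged.

### 2.3 Three users

Let $\alpha^*=\max_{i,j}\alpha_{ij}$ and $r\in[0,\alpha^*]^3$. For $i\ne j$, put $\lambda_{ij}=(\alpha_{ij}-r_i)^+$.

Fix a user $j$, and let $i,l$ be the other two indices. A *splitting* of $d_j$ is a decomposition $d_j=\sum_{A\subseteq\{i,l\}}d_j^A$ into four nonnegative parts. User $j$ has five *states*, each with a family of sets and a depth:

| State $s$ | Family of sets $A$ | Depth $h_j(s)$ |
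|---|---|---|
| $0$ | none | $0$ |
| $\wedge$ | $\{i,l\}$ | $\min(\lambda_{ij},\lambda_{lj})$ |
| $i$ | $\{i,l\},\{i\}$ | $\lambda_{ij}$ |
| $l$ | $\{i,l\},\{l\}$ | $\lambda_{lj}$ |
| $\vee$ | $\{i,l\},\{i\},\{l\}$ | $\max(\lambda_{ij},\lambda_{lj})$ |

Let $w_j(s)$ be the sum of $d_j^A$ over the family of $s$.

**Theorem 2.** *Consider three users with $\beta_{ij}=0$ for all $i\ne j$. A triple $d$ lies in the GDoF region if and only if there are splittings of $d_1,d_2,d_3$ and a probability law for $r$ such that*

$$d_i+\sum_{j\ne i}w_j(i)-\sum_{j=1}^3w_j(s_j)\le\mathbb E\Big[\operatorname{Top}_{N_i}\Big(\big(\alpha_{ij}-h_j(s_j)\big)^{\times M_j}:j=1,2,3\Big)-N_ir_i\Big]\tag{1}$$

*for every receiver $i$, every state $s_i$ of user $i$, and all $s_j\in\{0,\wedge,i\}$ for $j\ne i$.*

This is a finite linear program. The integrands in (1) are continuous, and they are affine on the cells of a finite polyhedral subdivision of the cube. Replacing each value of $r$ by a law on the vertices of its cell, with the same mean, preserves all the expectations.

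## 3. Extracting a common message

Floors of vectors are taken coordinatewise and always round down.

**Lemma 1.** *Let $m$ take finitely many values, and let*

$$S_t=u_t(m)+G_tv_t(m)+Z_t,\qquad 1\le t\le n,$$

*where $u_t(m)\in\mathbb R^N$ and $v_t(m)\in\mathbb R^M$. Suppose that $m,G,Z$ are independent, $Z$ is standard Gaussian, and the entries of $G$ satisfy (BD). Put $z_t=(u_t,v_t)$. Then there are integer-valued functions $k_t(m)\ge0$ such that*

$$W=\big(k_t(m),\ \lfloor2^{-k_t(m)}z_t(m)\rfloor\big)_{t\le n}$$

*satisfies*

$$I(m;S\mid G)\ge H(W)+\sum_t\mathbb E\big[Nk_t-4\log(k_t+2)\big]-Cn.\tag{2}$$

*The constant depends only on $M,N,\Delta,f$.*

So, up to a small loss, any interfering codebook costs as much as a common message $W$ together with noise of amplitude $2^{k_t}$ on all $N$ antennas.

**Proof.** *Step 1: reduction to pairs of messages.* Let $p$ be the law of $m$, let $\bar S(m)=(u_t(m)+G_tv_t(m))_t$, and let $\varphi$ be the density of $Z$. Then

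$$I(m;S\mid G)=\mathbb E\log\varphi(Z)-\mathbb E\log\sum_{m'}p(m')\,\varphi\big(Z+\bar S(m)-\bar S(m')\big).$$

For fixed $m$, apply Jensen's inequality over $(G,Z)$. Since $\mathbb E\varphi(Z+x)=(4\pi)^{-nN/2}e^{-|x|^2/4}$, we obtain

$$I(m;S\mid G)\ge-\mathbb E\log\sum_{m'}p(m')\kappa(m,m')-Cn,\tag{3}$$

where $\kappa(m,m')=\mathbb E_G\exp\big(-|\bar S(m)-\bar S(m')|^2/4\big)$.

*Step 2: the collision estimate.* Fix $m,m'$ and put $\delta_t=\|z_t(m)-z_t(m')\|_\infty$. We claim that

$$\kappa(m,m')\le C^n\prod_t\max(1,\delta_t)^{-N}.\tag{4}$$

Write $(u,v)=z_t(m)-z_t(m')$. Time $t$ contributes the factor $\exp(-|u+G_tv|^2/4)$ inside the expectation. There are three cases.

- If $\delta_t\le1$, bound the factor by 1.
- If $\delta_t>1$ and $\|u\|_\infty>2M\Delta\|v\|_\infty$, then $|u+G_tv|\ge\delta_t/2$. The factor is at most $e^{-\delta_t^2/16}\le C\delta_t^{-N}$.
- Otherwise, some coordinate of $v$ has modulus at least $\delta_t/(2M\Delta)$. Select the corresponding column of $G_t$.

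Condition on all unselected entries of $G$. Bound the joint density of the selected entries by (BD), and integrate each of them over $\mathbb R$. Each of the $N$ selected entries at time $t$ contributes at most $4\sqrt\pi M\Delta f/\delta_t$. This proves (4).

*Step 3: choosing the scales.* For $k\in\mathbb Z_{\ge0}^n$, put $|k|=\sum_tk_t$ and

$$B_k(m)=p\big\{m':\|z_t(m)-z_t(m')\|_\infty\le2^{k_t}\text{ for all }t\big\},\qquad \omega(k)=\prod_t\frac1{(k_t+1)(k_t+2)}.$$

Note that $\sum_k\omega(k)=1$. Group the messages $m'$ according to the least $k_t\ge0$ with $\delta_t\le2^{k_t}$. Then (4) gives

$$\sum_{m'}p(m')\kappa(m,m')\le C^n\sum_k2^{-N|k|}B_k(m)\le C^n\max_k\frac{2^{-N|k|}B_k(m)}{\omega(k)}.$$

The maximum is attained, because the terms are positive and tend to zero as $|k|\to\infty$. Let $k=k(m)$ be the lexicographically first maximizer. By (3),

$$I(m;S\mid G)\ge\mathbb E\big[N|k|+\log\omega(k)-\log B_k(m)\big]-Cn.\tag{5}$$

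*Step 4: from balls to entropy.* For $k\in\mathbb Z_{\ge0}^n$ and $\zeta\in(\mathbb Z^{M+N})^n$, define

$$q(k,\zeta)=\omega(k)\,3^{-n(M+N)}\,p\big\{m':\|\lfloor2^{-k_t}z_t(m')\rfloor-\zeta_t\|_\infty\le1\text{ for all }t\big\}.$$

For each $k$, every $m'$ is counted for exactly $3^{n(M+N)}$ values of $\zeta$. Hence $q$ is a probability mass function.

Real numbers at distance at most 1 have floors at distance at most 1. Therefore $q(W)\ge\omega(k)3^{-n(M+N)}B_k(m)$ at $k=k(m)$. Gibbs' inequality gives

$$H(W)\le-\mathbb E\log q(W)\le\mathbb E\big[-\log\omega(k)-\log B_k(m)\big]+Cn.$$

Substitute this in (5), and use $-\log\omega(k)\le2\sum_t\log(k_t+2)$. This proves (2). ∎

**Conditional form.** In our applications $u_t$ and $v_t$ also depend on $\Theta$, and the hypotheses hold given $\Theta$. We apply the lemma for each value of $\Theta$. The choice of $k$ in Step 3 is measurable in $\Theta$.

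The power constraint gives $I(m;S\mid G,\Theta)\le Cn\log P$. Put $\bar k=\bar{\mathbb E}k_t$. By (2) and concavity, $N\bar k-4\log(\bar k+2)\le C\log P$, so $\bar k\le C\log P$. Consequently,

$$I(m;S\mid G,\Theta)\ge H(W\mid\Theta)+nN\bar k-n\eta,\qquad H(k)\le-\mathbb E\log\omega(k)\le n\eta.\tag{6}$$

## 4. Two standard tools

For a positive semidefinite $N\times N$ matrix $\Sigma$, put $\psi(\Sigma)=\frac12\log\det(I+\Sigma)$. This function is monotone, and $\psi(\gamma\Sigma)\le\psi(\Sigma)+\frac N2\log\gamma$ for $\gamma\ge1$.

For a matrix $L$ with $N$ rows, let $L_A$ be the submatrix with column set $A$. Put

$$\xi(L)=\max_{|A|\le N}\Big(-\tfrac12\log\det(L_A^TL_A)\Big).$$

The empty set contributes 0, so $\xi\ge0$.

**Lemma 2.** *Let $L$ have fixed size and entries bounded by a constant.*

*(a) For every list $\lambda$,*

$$-\xi(L)\le\psi\big(L\operatorname{diag}(\rho^{2\lambda})L^T\big)-\operatorname{Top}_N(\lambda)\log\rho\le C.$$

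*(b) If $L$ is random with density bounded by a constant, then $\mathbb E\,\xi(L)^2\le C$.*

*(c) Suppose $L(t)$ is a function of the channel variables at time $t$, with uniformly bounded density given the earlier channel variables. Then $\sum_{t\le n}\xi(L(t))\le Cn$ with probability tending to 1.*

**Proof.** Part (a) follows from the expansion in principal minors:

$$\det\big(I+L\operatorname{diag}(\rho^{2\lambda})L^T\big)=\sum_{|A|\le N}\rho^{2\sum_{a\in A}\lambda_a}\det(L_A^TL_A).$$

For (b), $\det(L_A^TL_A)^{1/2}$ is the product of the distances from each column to the span of the preceding columns. Each span is a proper subspace of $\mathbb R^N$. By Fubini's theorem, each distance is at most $\varepsilon$ with probability at most $C\varepsilon$. So $\xi$ has an exponential tail.

For (c), part (b) bounds the conditional means and variances. Apply Chebyshev's inequality to the sum of the martingale differences. ∎

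**Layered Gaussian codes.** Split each message into at most four parts. Part $p$ has a nominal size $d_p\ge0$ and is constant if $d_p=0$. Transmitter $j$ sends the sum, over its parts, of the *layers*

$$(16M_j)^{-1/2}\,T_p(t)\,\Gamma_p(t).$$

The precoder $T_p(t)$ is determined by the estimates and has norm at most 1. The word $\Gamma_p$ comes from an independent i.i.d. standard Gaussian codebook. It is indexed by part $p$ and possibly by other parts of the same message.

Each receiver decodes a set of layers and treats the rest as noise. The decoded set contains all its own layers. With any layer, it also contains the layers of all parts that index it.

A *candidate* assigns values to the decoded parts. If a candidate gives the wrong desired message, its *pattern* $\mathcal E$ is the set of decoded layers whose index is wrong. Let $\Sigma_{\mathcal E}(t)$ be the received covariance of these layers, and let $\Sigma_0(t)$ be that of the layers treated as noise.

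**Lemma 3.** *Suppose that, at each receiver and for each pattern that can occur,*

$$\frac1n\sum_t\big[\psi(\Sigma_{\mathcal E}+\Sigma_0)-\psi(\Sigma_0)\big]\ge\sum_{p\in\mathcal E}d_p\log\rho-C_0\tag{7}$$

*with probability tending to 1, where $C_0\ge0$. Then the rates $R_p=(d_p\log\rho-C_0-1)^+$ are achievable.*

**Proof.** Put $R_{\mathcal E}=\sum_{p\in\mathcal E}R_p$. Every wrong part has its layer in $\mathcal E$, so at most $2^{nR_{\mathcal E}}$ candidates have pattern $\mathcal E$. A pattern that occurs at these rates contains a part with $R_p>0$. Hence the right side of (7) is at least $R_{\mathcal E}+1$.

Under the Gaussian ensemble, define

$$\imath_{\mathcal E}=\log\frac{p(Y\mid\text{decoded layers},\mathcal G)}{p(Y\mid\text{decoded layers outside }\mathcal E,\mathcal G)}.$$

The receiver accepts a candidate if $\imath_{\mathcal E}>n(R_{\mathcal E}+\frac12)$ for all patterns that occur. It outputs the desired message of an accepted candidate.

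For the true candidate, given $\mathcal G$, the variable $\imath_{\mathcal E}$ is a sum of $n$ independent terms. Its mean is $n$ times the left side of (7). Each centered term is a fixed multiple of a difference of two chi-square variables, so it has bounded variance. Thus the true candidate is accepted with probability tending to 1.

For a candidate with pattern $\mathcal E$, the codewords in $\mathcal E$ are independent of $Y$, $\mathcal G$ and its other codewords. Therefore $\mathbb E\,2^{\imath_{\mathcal E}}=1$, and it is accepted with probability at most $2^{-n(R_{\mathcal E}+1/2)}$. A union bound shows that the ensemble error probability tends to zero.

Each transmitter has ensemble-average power at most $1/4$. With at most three users, Markov's inequality shows that all power constraints hold with probability at least $1/4$. So some admissible sequence of codes has vanishing error probability. ∎

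## 5. Proof of Theorem 1

### 5.1 Precoders

Let $\Pi_i(t)$ be the orthogonal projection onto the row space of $\hat G_{ji}(t)$. It has rank $\mu_i$ almost surely. For $0\le x\le\alpha_{ji}$, put

$$T_i(x)=\rho^{x-\alpha_{ji}}\Pi_i+\rho^{-(\alpha_{ji}-\beta_{ji}-x)^+}(I-\Pi_i).$$

We have $\hat G_{ji}T_i(x)=\rho^{x-\alpha_{ji}}\hat G_{ji}$ and $\|T_i(x)\|\le\rho^{x-\alpha_{ji}+\beta_{ji}}$. Hence

$$T_i(\alpha_{ji})=I,\qquad \rho^{x-\alpha_{ji}}I\preceq T_i(x)\preceq I,\qquad\|H_{ji}T_i(x)\|\le C\rho^x.\tag{8}$$

Let $V_i$ be an orthogonal matrix of eigenvectors of $\Pi_i$, chosen measurably from $\hat G_{ji}$. Put $L_i=[G_{ii}V_i,\ G_{ij}]$. Then

$$-\xi(L_i)\le\psi\big(H_{ii}T_i(x)^2H_{ii}^T+H_{ij}T_j(y)^2H_{ij}^T\big)-F_i(x,y)\log\rho\le C.\tag{9}$$

For the upper bound, apply Lemma 2(a) to the bounded matrix $[G_{ii}V_i,\ \rho^{-y}H_{ij}T_j(y)]$. For the lower bound, use $T_j(y)^2\succeq\rho^{2(y-\alpha_{ij})}I$ and apply Lemma 2(a) to $L_i$.

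Condition on the earlier channel variables, on $\hat G_{ji}(t)$, and on the errors at time $t$. Then $L_i(t)$ is the image of $(\hat G_{ii}(t),\hat G_{ij}(t))$ under an isometry, so it has bounded density. Thus Lemma 2(c) applies to $L_i$.

### 5.2 Reduction to one parameter

**Lemma 4.** *For every law of $(r_1,r_2)$ there is $\tau\in[0,1]$ with $\mathbb EJ(r_1,r_2)\le J_\tau$. Moreover, $J_\tau\ge0$ for all $\tau\in[0,1]$.*

**Proof.** Consider the effect of increasing $r_i$.

- The terms $b_i,e_i$ do not change.
- The terms $a_j,b_j$ do not increase, since $F_j$ has slope at most $N_j$ in its second argument.
- The terms $c_j,e_j$ have slope $-N_j$.
- The terms $a_i,c_i$ have slope at most $\min(M_i,N_i)$. For $r_i\ge(\alpha_{ji}-\beta_{ji})^+$, their slope is at most $\mu_i\le N_j$.

Each coordinate of $J$ contains at most one of $a_i,c_i$. When it contains one, it also contains $c_j$ or $e_j$. Since $N_1\le N_2$, it follows that $J$ is nonincreasing in $r_1$. By the definition of $r^*$, it is nonincreasing in $r_2$ for $r_2\ge r^*$. So

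$$J(r_1,r_2)\le J\big(0,\min(r_2,r^*)\big).$$

On $[0,r^*]$, all entries of the lists defining $J(0,r_2)$ are affine in $r_2$. Since $\operatorname{Top}_N$ is convex, each coordinate of $J(0,\cdot)$ lies below its chord. Take $\tau=\mathbb E\min(r_2,r^*)/r^*$, or $\tau=0$ if $r^*=0$.

Clearly $J(0,0)\ge0$. If $r^*>0$, then $M_2>N_1$, so $F_1(x,y)\ge N_1y$. This gives $J(0,r^*)\ge0$. ∎

### 5.3 Converse

Take a sequence of codes with rates $R_1,R_2$ and vanishing error probability.

*Step 1: common messages.* For each $i$, apply Lemma 1 given $\Theta$, with

$$m=m_i,\qquad u_t=\rho^{\alpha_{ji}}\hat G_{ji}(t)X_i(t),\qquad v_t=\rho^{\alpha_{ji}-\beta_{ji}}X_i(t),\qquad G_t=\tilde G_{ji}(t).$$

Then $S$ is the interference plus noise at receiver $j$. We obtain scales $k_i(t)$ and a variable $W_i$, all functions of $(m_i,\Theta)$. Put

$$w_i=\tfrac1nH(W_i\mid\Theta),\qquad r_i(t)=\min\big(\alpha_{ji},\ k_i(t)/\log\rho\big).$$

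Fano's inequality and (6) give, for large $n$,

$$\begin{aligned}
I(m_1,m_2;Y_i\mid\mathcal G)&=I(m_i;Y_i\mid\mathcal G)+I(m_j;Y_i\mid m_i,\mathcal G)\\
&\ge n\big(R_i+w_j+N_i\,\bar{\mathbb E}r_j\log\rho-\eta\big).
\end{aligned}\tag{10}$$

*Step 2: conditional covariances.* Given $(W_i,\Theta)$, let $\delta$ be the difference of two independent copies of $X_i(t)$. The number $r=r_i(t)$ is determined by $W_i$. If $r<\alpha_{ji}$, then $2^{k_i(t)}=\rho^r$, and the definition of $W_i$ gives

$$\|\hat G_{ji}\delta\|_\infty\le\rho^{r-\alpha_{ji}},\qquad\|\delta\|_\infty\le\rho^{r-\alpha_{ji}+\beta_{ji}}.$$

Let $\sigma$ be the least nonzero singular value of $\hat G_{ji}(t)$. Since $|\hat G_{ji}\delta|\ge\sigma|\Pi_i\delta|$, we get

$$|T_i(r)^{-1}\delta|^2\le N_j\sigma^{-2}+M_i+|\delta|^2.$$

This also holds when $r=\alpha_{ji}$, since then $T_i(r)=I$. A covariance matrix is at most its trace times $I$. Therefore

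$$\operatorname{Cov}(X_i(t)\mid W_i,\Theta)\preceq\gamma\,T_i(r)^2,\qquad\gamma=C(1+\sigma^{-2})+\mathbb E\big[|X_i(t)|^2\mid W_i,\Theta\big].\tag{11}$$

The nonzero singular values of $\hat G_{ji}$ are bounded, and their product is at least $2^{-\xi(\hat G_{ji})}$. So $\log(1/\sigma)\le\xi(\hat G_{ji})+C$. Lemma 2(b), the power constraint and Jensen's inequality now give $\bar{\mathbb E}\log\gamma\le C$.

Without $W_i$, the power constraint alone gives

$$\operatorname{Cov}(X_i(t)\mid\Theta)\preceq\gamma'\,T_i(\alpha_{ji})^2,\qquad\gamma'\ge1,\qquad\bar{\mathbb E}\log\gamma'\le C.\tag{12}$$

*Step 3: four bounds at each receiver.* For each user, choose either $(U_i,x_i)=(W_i,r_i(t))$ or $(U_i,x_i)=(\text{constant},\alpha_{ji})$. Given $(U_1,U_2,\mathcal G)$, the two codewords are independent, and the law of $X_i$ depends only on $(U_i,\Theta)$.

Subadditivity of differential entropy and the Gaussian maximum-entropy bound, together with (9), (11) and (12), give

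$$\begin{aligned}
I(m_1,m_2;Y_i\mid\mathcal G)&\le H(U_1\mid\Theta)+H(U_2\mid\Theta)+I(m_1,m_2;Y_i\mid U_1,U_2,\mathcal G)\\
&\le H(U_1\mid\Theta)+H(U_2\mid\Theta)+n\,\bar{\mathbb E}F_i(x_i,x_j)\log\rho+Cn.
\end{aligned}$$

The upper bound in (9) holds pointwise, so the dependence of the $x_i$ on $\Theta$ causes no difficulty. Comparing with (10) for the four choices yields

$$\begin{aligned}
R_i-w_i&\le\bar{\mathbb E}a_i\log\rho+\eta,& R_i&\le\bar{\mathbb E}b_i\log\rho+\eta,\\
R_i-w_i+w_j&\le\bar{\mathbb E}c_i\log\rho+\eta,& R_i+w_j&\le\bar{\mathbb E}e_i\log\rho+\eta.
\end{aligned}$$

Add these inequalities in the seven combinations that define $J$. The terms $w_1,w_2$ cancel. By Lemma 4, there is $\tau$ with

$$\Lambda R\le J_\tau\log\rho+\eta\mathbf 1.$$

Now replace each $R_i$ by $(R_i-\eta)^+$. In each coordinate, the left side either becomes zero or decreases by at least $\eta$. Since $J_\tau\ge0$, this proves assertion 2.

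### 5.4 Achievability

Let $d\ge0$ satisfy $\Lambda d\le J_\tau$. Use $(r_1,r_2)=(0,r^*)$ in $\lfloor\tau n\rfloor$ slots and $(0,0)$ in the rest. In this subsection, $a_i,b_i,c_i,e_i$ denote the corresponding averages with weights $\tau$ and $1-\tau$.

There are real numbers $w_1,w_2$ with

$$w_1\in[d_1-a_1,\ e_2-d_2],\qquad w_2\in[d_2-a_2,\ e_1-d_1],\qquad w_1-w_2\in[d_1-c_1,\ c_2-d_2].$$

Indeed, coordinates 3–5 of $\Lambda d\le J_\tau$ say that the three intervals are nonempty. Coordinates 6 and 7 say that the difference of the first two intervals meets the third.

Let $w_i'$ be the point of $[0,d_i]$ nearest to $w_i$. Split message $i$ into a common part of size $w_i'$ and a private part of size $d_i-w_i'$. The common layer has precoder $I$ and is indexed by the common part. The private layer has precoder $T_i(r_i)$ and is indexed by both parts.

Receiver $i$ treats only the other user's private layer as noise. By (8), $\psi(\Sigma_0)\le N_ir_j\log\rho+C$. By (9) and Lemma 2(c), condition (7) follows from the inequalities in this table:

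| Pattern | Required inequality |
|---|---|
| Own private layer | $d_i-w_i'\le a_i$ |
| Both own layers | $d_i\le b_i$ |
| Own private layer and the other common layer | $d_i-w_i'+w_j'\le c_i$ |
| Both own layers and the other common layer | $d_i+w_j'\le e_i$ |

All four hold with $w$ in place of $w'$. The first and third patterns can occur only if $w_i'<d_i$, and then $w_i'\ge w_i$. The third and fourth can occur only if $w_j'>0$, and then $w_j'\le w_j$. So the required inequality holds for every pattern that can occur, and Lemma 3 proves assertion 1.

Since $\mathcal D$ is closed, assertions 1 and 2 show that it is the GDoF region. ∎

## 6. Proof of Theorem 2

### 6.1 Achievability

Suppose (1) holds. As noted after the theorem, we may assume that the law of $r$ has finite support. Realize it by a deterministic schedule of time slots.

Part $A$ of user $j$ has size $d_j^A$. Its layer is indexed by all parts $B\supseteq A$ of that user. With $i,l$ the other two indices, the layers $\{i,l\}$, $\{i\}$, $\{l\}$ and $\varnothing$ have the respective precoders

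$$I,\qquad\rho^{-\lambda_{lj}}I,\qquad\rho^{-\lambda_{ij}}I,\qquad\rho^{-\max(\lambda_{ij},\lambda_{lj})}I.$$

Receiver $i$ decodes all its own layers, and the layers $A\ni i$ of the other users. Each remaining layer of user $j$ has amplitude at most $\rho^{-\lambda_{ij}}$. Hence $\psi(\Sigma_0)\le N_ir_i\log\rho+C$.

Fix a pattern at receiver $i$. For each user $j$, the correctly indexed decoded layers form a family closed under taking supersets. This family does not contain the layer $\varnothing$. It is therefore the family of a state $s_j$, and $s_j\in\{0,\wedge,i\}$ for $j\ne i$. The total size of the pattern equals the left side of (1).

The strongest layer of user $j$ outside this family has amplitude $\rho^{-h_j(s_j)}$. That layer contributes to $\Sigma_{\mathcal E}+\Sigma_0$. Apply Lemma 2(a) and (c) with $L=[G_{i1},G_{i2},G_{i3}]$. This shows that (1) implies (7), and Lemma 3 completes the proof.

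### 6.2 Converse

Take a sequence of codes with rates $R_1,R_2,R_3$ and vanishing error probability.

*Step 1: scales.* For $i\ne j$, put $g_{ij}=\lfloor\alpha_{ij}\log\rho\rfloor$. At receiver $i$, apply Lemma 1 given $\Theta$, with

$$m=(m_j)_{j\ne i},\qquad u_t=0,\qquad v_t=\big(2^{g_{ij}}X_j(t)\big)_{j\ne i},\qquad G_t=\big[2^{-g_{ij}}H_{ij}(t)\big]_{j\ne i}.$$

Because $\beta_{ij}=0$, these matrices satisfy (BD) given $\Theta$, with constants $4\Delta$ and $f$. We obtain scales $k_i(t)$.

Put $r_i(t)=\min(\alpha^*,k_i(t)/\log\rho)$ and $Q=(k_1,k_2,k_3)$. By (6), $H(Q)\le n\eta$. Write $H'$ and $I'$ for entropy and mutual information conditioned on $(Q,\Theta)$.

*Step 2: splittings.* For user $j$, with other indices $i,l$, define

$$W_j^i=\big(\lfloor2^{g_{ij}-k_i(t)}X_j(t)\rfloor\big)_{t\le n},$$

and define $W_j^l$ in the same way. Let $W_j^\wedge$ use the coarser of these two quantizations at each time, and let $W_j^\vee$ use the finer. Let $W_j^0$ be constant.

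Given $(Q,\Theta)$, all these variables are functions of $m_j$. Dyadic partitions are nested. So, given $Q$, the variable $W_j^\wedge$ is a function of each of $W_j^i$ and $W_j^l$, and $W_j^\vee$ is equivalent to the pair.

Split $R_j$ into the four nonnegative parts

$$\begin{aligned}
R_j^{\{i,l\}}&=\tfrac1nI'(W_j^i;W_j^l),& R_j^{\{i\}}&=\tfrac1nH'(W_j^i\mid W_j^l),\\
R_j^{\{l\}}&=\tfrac1nH'(W_j^l\mid W_j^i),& R_j^\varnothing&=R_j-\tfrac1nH'(W_j^\vee).
\end{aligned}$$

Form $w_j(s)$ from this splitting. Then

$$H'(W_j^s)\le n\,w_j(s)\quad\text{for every state }s,\text{ with equality for }s\ne\wedge.\tag{13}$$

*Step 3: lower bound.* Fix receiver $i$, with interferers $j,l$. The variable supplied by Lemma 1 determines $(W_j^i,W_l^i)$. Since the messages are independent given $\Theta$,

$$I'(W_j^i;W_l^i)\le I(m_j;m_l\mid Q,\Theta)\le H(Q)\le n\eta.$$

Thus Fano's inequality, (6) and (13) give, for large $n$,

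$$I(m_1,m_2,m_3;Y_i\mid\mathcal G)\ge n\Big(R_i+\sum_{j\ne i}w_j(i)+N_i\,\bar{\mathbb E}r_i\log\rho-\eta\Big).\tag{14}$$

*Step 4: upper bound.* Choose states $s_1,s_2,s_3$ and put $U=(Q,W_1^{s_1},W_2^{s_2},W_3^{s_3})$. By (13),

$$H(U\mid\Theta)\le n\eta+n\sum_jw_j(s_j).$$

If $h_j(s_j)>0$ at time $t$, then $U$ confines $X_j(t)$ to a cube of side at most $2\rho^{-h_j(s_j)}$. If $h_j(s_j)=0$, we use the conditional second moment instead. In both cases,

$$\operatorname{Cov}(X_j(t)\mid U,\mathcal G)\preceq\gamma_j\,\rho^{-2h_j(s_j)}I,\qquad\gamma_j=C+\mathbb E\big[|X_j(t)|^2\mid U,\mathcal G\big].$$

The power constraint gives $\bar{\mathbb E}\log\gamma_j\le C$.

The inputs may be dependent given $U$. However, the covariance of a sum of three vectors is at most three times the sum of their covariances. The Gaussian maximum-entropy bound and Lemma 2(a) therefore give

$$\frac1nI(m_1,m_2,m_3;Y_i\mid\mathcal G)\le\sum_jw_j(s_j)+\bar{\mathbb E}\operatorname{Top}_{N_i}\Big(\big(\alpha_{ij}-h_j(s_j)\big)^{\times M_j}:j=1,2,3\Big)\log\rho+\eta.\tag{15}$$

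Combine (14) and (15), and divide by $\log\rho$. The triple $R/\log\rho$ satisfies all the inequalities (1) up to $\eta/\log\rho$, with one choice of splittings and one law of $r$.

Now let $P\to\infty$. The normalized splittings are bounded, the laws on the cube form a weakly compact set, and the integrands are continuous. A subsequential limit therefore satisfies (1) exactly. ∎

## 7. What remains open

I do not know whether the O(log log P) gap in Theorem 1 can be replaced by a constant. Theorem 2 does not cover positive cross-link CSIT levels or more than three users. Its splitting step uses the fact that each transmitter has only two unintended receivers.
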